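\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\centerline{\LARGE\bf A Wiener test for the explosion of}
\smallskip
\centerline{\LARGE\bf continuous-state nonlinear branching processes}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}

A necessary and sufficient condition is given for the explosion of a continuous-state nonlinear branching process with an arbitrary reproduction mechanism and an arbitrary rate function. No monotonicity, regular variation or moment is assumed. The condition is the convergence of an integral of capacities. It is a special case of a Wiener test for perpetual integrals that holds for every L\'evy process in $\RR^d$. The criterion reduces to a single Volterra equation when the potential density is comparable to a monotone function, and to an explicit integral when the rate function is doubling. Finally, we show that a test linear in the reciprocal of the rate exists only in the case of finite mean, and that the asymptotic behaviour of the mechanism does not in general decide explosion.

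\section{Introduction}

A continuous-state branching process with very heavy-tailed reproduction can reach infinity in a finite time. Whether it does so is decided by an integral test of Kawazu and Watanabe (1971) and Grey (1974). Li (2019) introduced the polynomial branching process, in which a population of size $x$ reproduces at rate $x^\theta$ instead of $x$. He found exact criteria for its extinction, its explosion and its coming down from infinity.

It is natural to replace $x^\theta$ by a general function $R(x)$. Two of the three criteria have since been extended without restriction on the shape of $R$: that for extinction by P.-S. Li and Zhou (2018), and that for coming down from infinity by Foucart et al.\ (2021). The known integral tests for explosion need either a finite mean or a monotone or regularly varying rate. The purpose of this paper is to remove those assumptions.

\subsection{Nonlinear branching processes}

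Let $a,c\ge0$ and $b\in\RR$, and let $m$ be a measure on $(0,\infty)$ that integrates $1\wedge z^2$. The \emph{reproduction mechanism} is the function
\begin{equation}\label{psi}
\psi(\lambda)=-a+b\lambda+c\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z1_{\{z\le1\}}\big)m(dz),\qquad \lambda\ge0 .
\end{equation}
As in Li (2019), we suppose that $\psi$ takes positive values and write $q$ for its largest root. Let $Z$ be the spectrally positive L\'evy process with $\EE_x(e^{-\lambda Z_t})=e^{-\lambda x+t\psi(\lambda)}$, and let $T_y$ be its hitting time of $y$. We write $\PP=\PP_0$ and $\EE=\EE_0$.

A \emph{rate function} is a Borel function $R:(0,\infty)\to(0,\infty)$ such that $1/R$ is integrable on compact sets. The \emph{nonlinear branching process} $X$ is obtained by stopping $Z$ at $T_0\wedge T_\infty$ and changing time by the inverse of $t\mapsto\int_0^tR(Z_s)^{-1}ds$, with $0$ and $\infty$ as traps. For $R(x)=x^\theta$ this is the polynomial branching process; see Proposition~2.1 in Li (2019).

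The process $X$ tends to infinity precisely on the event $\{T_0=\infty\}$, whose $\PP_x$-probability is $1-e^{-qx}$. On that event the \emph{explosion time} of $X$ is
\begin{equation}\label{tau}
\tau_\infty=\int_0^{T_\infty}\frac{dt}{R(Z_t)} ,
\end{equation}
and elsewhere $\tau_\infty=\infty$. The integral is finite if $a>0$, and the event is null if $q=0$. We therefore assume throughout that $a=0$ and $q>0$, that is, $\psi(0)=0$ and $-\infty\le\psi'(0)<0$. We say that $X$ \emph{explodes} if $\PP_x(\tau_\infty<\infty)>0$ for some $x>0$.

For $\eta\ge0$ the resolvent of $Z$ is
\[
U^\eta\phi(x)=\EE_x\int_0^\infty e^{-\eta t}\phi(Z_t)dt=\int_\RR u_\eta(y-x)\phi(y)dy ,
\]
where the density $u_\eta$ is determined by
\begin{equation}\label{ueta}
\int_\RR e^{-\lambda y}u_\eta(y)dy=\frac1{\eta-\psi(\lambda)},\qquad 0<\lambda<q .
\end{equation}
We put $u=u_0$, and use the letter $U$ both for $U^0$ and for the measure $u(y)dy$. Constants denoted by $C$ may change from line to line, and $F\asymp G$ means $F/C\le G\le CF$.

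By Theorem~1.10 in Li (2019), the polynomial branching process explodes if and only if $\int_{0+}\lambda^{\theta-1}|\psi(\lambda)|^{-1}d\lambda<\infty$. For a general rate, the condition
\begin{equation}\label{linear}
\int_1^\infty\frac{u(x)}{R(x)}dx<\infty
\end{equation}
is clearly sufficient. It is also necessary if $\psi'(0)>-\infty$, when it reads $\int^\infty dx/R(x)<\infty$; see D\"oring and Kyprianou (2016) and B.~Li and Zhou (2021). It is necessary as well if $R$ is increasing; see Erickson and Maller (2005). B.~Li et al.\ (2024) gave tests in terms of $\psi$ for increasing rates of controlled growth and for regularly varying rates of positive index.

For a general continuous $R$, the closest result is that of Kolb and Savov (2020): the process explodes if and only if (\ref{linear}) becomes true after the removal of some set that is transient for $Z$. Baguley et al.\ (2024a) extended this to Markov processes and treated stable processes in detail; see also Baguley et al.\ (2024b). To apply that characterization one has to recognize the transient sets, which is a problem of the same kind as the original one. The classical Wiener tests for transience cut the space into annuli and need a regular Green function; see, e.g., It\^o and McKean (1960) and Hansen (2014). No such regularity is available for a general $\psi$. We shall cut the time instead.

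\subsection{A Wiener test for explosion}

For $\eta>0$ consider the linear equation
\begin{equation}\label{equil}
R(x)\phi(x)+\int_1^\infty u_\eta(y-x)\phi(y)dy=1,\qquad x\ge1 .
\end{equation}
We shall see that it has a unique nonnegative solution $\phi_\eta$. Let $v_\eta=u_\eta*u_\eta$ and define the \emph{capacity}
\[
\Capa(\eta)=\int_1^\infty\phi_\eta(x)v_\eta(x)dx .
\]
The following is the main result of the paper.

\begin{theorem}\label{main}
For every rate function $R$, the process $X$ explodes if and only if
\begin{equation}\label{wiener}
\int_0^1\Capa(\eta)d\eta<\infty .
\end{equation}
In this case $\PP_x(\tau_\infty<\infty)=1-e^{-qx}$ for all $x>0$.
\end{theorem}

Without the integral term, the solution of (\ref{equil}) would be $1/R$. Since $\int_0^\infty v_\eta d\eta=u$, the test would then be essentially (\ref{linear}). The effect of that term is that a deep valley of $R$ counts only with the probability of falling into it.

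The capacity can be estimated from both sides by trial functions, without solving the equation. In the next result, $\phi$ ranges over nonnegative Borel functions that vanish off $[1,\infty)$, and $\mathcal E_\eta(\phi)=\int_1^\infty\phi\,(R\phi+U^\eta\phi)\,v_\eta\,dx$.

\begin{prop}\label{variational}
For every $\eta>0$ we have
\begin{gather*}
\Capa(\eta)=\min\Big\{\int\phi v_\eta dx:\ R\phi+U^\eta\phi\ge1\mbox{ on }[1,\infty)\Big\},\\
\Capa(\eta)\le\sup\Big\{\frac{(\int\phi v_\eta dx)^2}{\mathcal E_\eta(\phi)}:\ 0<\mathcal E_\eta(\phi)<\infty\Big\}\le2\Capa(\eta).
\end{gather*}
\end{prop}

The absence of negative jumps plays only a minor part in Theorem~\ref{main}. Write $A_t(f)=\int_0^tf(Z_s)ds$ and $A(f)=A_\infty(f)$, and agree that $0\cdot\infty=0$.

\begin{theorem}\label{levy}
Let $Z$ be any L\'evy process in $\RR^d$. Let $f:\RR^d\to[0,\infty)$ be a Borel function such that $\PP_x(A_t(f)<\infty)=1$ for all $x\in\RR^d$ and $t<\infty$. For each $\eta>0$ the equation $\phi+fU^\eta\phi=f$ has a unique nonnegative solution $\phi_\eta$, and the following statements are equivalent:
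\begin{enumerate}
\item[\rm(i)] $\PP(A(f)<\infty)>0$;
\item[\rm(ii)] $\PP(A(f)<\infty)=1$;
\item[\rm(iii)] $\sum_{j\ge0}\EE\big[1\wedge\int_{2^j}^{2^{j+1}}f(Z_t)dt\big]<\infty$;
\item[\rm(iv)] $\int_0^1U^\eta U^\eta\phi_\eta(0)d\eta<\infty$.
\end{enumerate}
\end{theorem}

The hypothesis on $f$ holds whenever $f$ is locally bounded. The key to the proof is that the pieces of any L\'evy process on the time intervals $[2^j,2^{j+1}]$ have geometrically decaying correlations. This follows from an inequality of Dembo et al.\ (2001). We have not found it used for a Wiener test in the literature.

\subsection{Explicit forms of the criterion}

The criterion simplifies if either the mechanism or the rate is regular. We first leave $R$ arbitrary and impose a condition on the mechanism.

\begin{condition}\label{mono}
There is a continuous nonincreasing function $g:[0,\infty)\to(0,\infty)$ with $g(\infty)=0$ such that $u\asymp g$ on $[0,\infty)$.
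\end{condition}

\begin{theorem}\label{volterra}
Suppose that Condition~\ref{mono} holds. For every rate function $R$, the Volterra equation
\begin{equation}\label{volt}
R(x)\varphi(x)+\int_1^xg(x-y)\varphi(y)dy=1,\qquad x\ge1,
\end{equation}
has a unique locally integrable solution, which satisfies $0\le\varphi\le1/R$. The process $X$ explodes if and only if
\begin{equation}\label{volttest}
\int_1^\infty g(x)\varphi(x)dx<\infty .
\end{equation}
\end{theorem}

Thus (\ref{linear}) becomes exact when $1/R$ is replaced by $\varphi$. No doubling property of $g$ is needed. Let $\bar m(x)=m(x,\infty)$.

\begin{prop}\label{suff}
Suppose that $\psi'(0)=-\infty$. {\rm(1)}~If $\bar m$ is log-convex, then Condition~\ref{mono} holds with $g=u$ on $(0,\infty)$. {\rm(2)}~Let $|\psi|$ be regularly varying at $0$ with index $\alpha$. If $1/2<\alpha<1$, or if $0<\alpha\le1$ and $\bar m$ is log-convex, then Condition~\ref{mono} holds with $g(x)\asymp1/(x|\psi(1/x)|)$ for large $x$.
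\end{prop}

This covers all completely monotone jump densities of infinite mean. For instance, one can take $g(x)=(1+x)^{\alpha-1}$ for $\psi(\lambda)=\lambda-\lambda^\alpha$ with $0<\alpha<1$, and $g(x)=1/\log(2+x)$ for Neveu's mechanism $\psi(\lambda)=\lambda\log\lambda$.

We next leave $\psi$ arbitrary. Let $M=(u*u)/u$. We call $R$ \emph{doubling} if $R(x)\asymp R(y)$ for $1\le x\le y\le2x$.

\begin{theorem}\label{explicit}
{\rm(1)}~If $X$ explodes, then $\int_1^\infty u(R+M)^{-1}dx<\infty$. In particular, if $R\ge M/C$ on $[1,\infty)$, then $X$ explodes if and only if {\rm(\ref{linear})} holds.

{\rm(2)}~If $R$ is doubling, then $X$ explodes if and only if
\begin{equation}\label{doubling}
\int^\infty\frac{u(x)dx}{R(x)+1/|\psi(1/x)|}<\infty .
\end{equation}
If moreover there is $\beta\in[0,1)$ such that $x^\beta R(x)\le Cy^\beta R(y)$ for $1\le x\le y$, then {\rm(\ref{doubling})} is equivalent to
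\begin{equation}\label{doublingpsi}
\int_{0+}\frac{|\psi'(\lambda)|\,d\lambda}{|\psi(\lambda)|\big(1+|\psi(\lambda)|R(1/\lambda)\big)}<\infty .
\end{equation}
\end{theorem}

\subsection{Non-existence of simpler tests}

In full generality, our criterion is not a closed formula in $\psi$ and $R$. The next two theorems exclude the two most natural kinds of closed formula.

\begin{theorem}\label{nolinear}
Suppose that $\psi'(0)=-\infty$. There is no Borel measure $\nu$ on $[1,\infty)$ such that, for every smooth rate function $R\ge1$, the process $X$ explodes if and only if $\int R(x)^{-1}\nu(dx)<\infty$.
\end{theorem}

\begin{theorem}\label{noasymp}
Let $0<\alpha<1/2$. There are two mechanisms with $\psi_1(\lambda)\sim\psi_2(\lambda)\sim-\lambda^\alpha$ as $\lambda\to0$, and a smooth rate function $R\ge1$, such that the process with parameters $(\psi_1,R)$ explodes and the one with parameters $(\psi_2,R)$ does not.
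\end{theorem}

By Theorem~\ref{volterra} and Proposition~\ref{suff}, no such pair exists for $1/2<\alpha<1$. We do not treat $\alpha=1/2$. The threshold is that of the strong renewal theorem of Garsia and Lamperti (1962), and the construction of $\psi_2$ follows the idea of the known counterexamples to that theorem.

\bigskip

We end the introduction with an oscillating version of the polynomial rate. Its critical power is not the one predicted by (\ref{linear}).

\begin{example}\label{ex}
Let $0<\alpha<1$, $0<\gamma<1-\alpha$ and $\theta>0$. Take
\[
\psi(\lambda)=\lambda-\lambda^\alpha,\qquad R(x)=1+x^\theta\sin^2(x^\gamma).
\]
The mean of $(1+K\sin^2y)^{-1}$ over a period is $(1+K)^{-1/2}$, so (\ref{linear}) holds if and only if $\theta>2\alpha$. For the rate $x^\theta$, explosion occurs if and only if $\theta>\alpha$. We show in Section~4 that the present process explodes if and only if
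\[
\theta>\theta_c:=\alpha+\frac{\alpha\gamma}{1-\alpha},
\]
a value strictly between those two.
\end{example}

The paper is organized as follows. Section~2 collects some facts about potentials. The Wiener test is proved in Section~3 and the explicit criteria in Section~4. Section~5 contains the counterexamples. Except in the context of Theorem~\ref{levy}, and unless another choice is stated, $f$ denotes the function equal to $1/R$ on $[1,\infty)$ and to $0$ elsewhere.

\section{Potentials and equilibrium densities}

In this section we describe the potential density of $Z$ and solve the equilibrium equation.

Let $\kappa(\lambda)=\psi(\lambda)/(\lambda-q)$. Integrating by parts in (\ref{psi}) and subtracting $\psi(q)/q=0$ from $\psi(\lambda)/\lambda$, we obtain the familiar Wiener--Hopf factor
\begin{equation}\label{kappa}
\kappa(\lambda)=c\lambda+\lambda\int_0^\infty e^{-\lambda x}\bar\pi(x)dx,\qquad \bar\pi(x)=\int_0^\infty e^{-qy}\bar m(x+y)dy .
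\end{equation}
Thus $\kappa$ is the Laplace exponent of a subordinator $H$ whose L\'evy measure has tail $\bar\pi$. Let $U_H$ be the potential measure of $H$ and put $V(x)=1/\kappa(1/x)$. The function $V$ increases to infinity. We have $V(2x)\le2V(x)$ by the concavity of $\kappa$, and $V(x)\sim q/|\psi(1/x)|$ as $x\to\infty$.

\begin{lemma}\label{pot}
{\rm(1)}~A version of the potential density is
\begin{equation}\label{uH}
u(x)=\int_{[x,\infty)}e^{-q(y-x)}U_H(dy),\qquad x\in\RR .
\end{equation}
It is bounded and strictly positive. The function $e^{-qx}u(x)$ is nonincreasing, and constant for $x\le0$. {\rm(2)}~For $x\ge1$ we have $\sup_zU([z,z+x])\asymp U([0,x])\asymp V(x)$. {\rm(3)}~If $\psi'(0)=-\infty$, then $u(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
For $0<\lambda<q$, the right-hand side of (\ref{uH}) has the bilateral Laplace transform $1/((q-\lambda)\kappa(\lambda))=-1/\psi(\lambda)$. Hence (\ref{uH}) follows from (\ref{ueta}). The measure $U_H$ has infinite mass, and $U_H([z,z+x])\le U_H([0,x])$ by the strong Markov property. This gives (1). By (\ref{uH}),
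\[
U([z,z+x])=\int_0^\infty e^{-qy}U_H([z+y,z+y+x])dy .
\]
This is at most $U_H([0,x])/q$, and for $z=0$ it is at least $e^{-q}U_H([1,x])$. Since $U_H([0,x])\asymp V(x)$ by Proposition~III.1 in Bertoin (1996), we get (2). If $\psi'(0)=-\infty$, then $H$ has infinite mean, so $U_H([x,x+1])\to0$ by the renewal theorem. This gives (3).
\end{proof}

Let $p(I)$ be the $\PP$-probability that $Z$ hits the compact set $I$. The strong Markov property at the hitting time yields
\begin{equation}\label{hit}
p([z,z+x])\le\frac{U([z,z+2x])}{U([0,x])} .
\end{equation}
As $u$ is bounded, $A(k)$ is a.s.\ finite for every integrable $k\ge0$. In particular $f=1_{[1,\infty)}/R$ satisfies the hypothesis of Theorem~\ref{levy}. We shall also use the following consequence. If the functions $f_n\ge0$ are integrable and $f\le\sum_nf_n$, then
\begin{equation}\label{series}
\sum_n\EE[1\wedge A(f_n)]<\infty\quad\Longrightarrow\quad\PP(A(f)<\infty)=1 .
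\end{equation}

The next lemma is a form of the Feynman--Kac formula.

\begin{lemma}\label{FK}
Let $Z$ and $f$ be as in Theorem~\ref{levy}. Suppose that $\eta>0$, or that $\eta=0$ and $\PP_x(A(f)<\infty)=1$ for all $x$. Let $\zeta$ be an independent exponential time of parameter $\eta$, with $\zeta=\infty$ if $\eta=0$, and put $h(x)=\EE_x(e^{-A_\zeta(f)})$. {\rm(1)}~We have $U^\eta(fh)=1-h$, and $fh$ is the unique nonnegative solution of $\phi+fU^\eta\phi=f$. {\rm(2)}~If $\phi\ge0$ and $\phi+fU^\eta\phi\ge f$, then $U^\eta\phi\ge1-h$.
\end{lemma}

\begin{proof}
Write $A_t=A_t(f)$. Since $A_\zeta<\infty$, we have $1-e^{-A_\zeta}=\int_0^\zeta f(Z_t)e^{-(A_\zeta-A_t)}dt$. Taking expectations gives $U^\eta(fh)=1-h$, so $fh$ is a solution. Now let $\phi\ge0$. Multiply the identity $1=e^{-A_t}+\int_0^tf(Z_s)e^{-A_s}ds$ by $e^{-\eta t}\phi(Z_t)$ and integrate. By Tonelli's theorem and the Markov property,
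\[
U^\eta\phi(x)=\EE_x\int_0^\infty e^{-\eta t-A_t}(\phi+fU^\eta\phi)(Z_t)dt .
\]
Since $\EE_x\int_0^\infty e^{-\eta t-A_t}f(Z_t)dt=1-h(x)$, this proves (2). It also shows that every nonnegative solution has $U^\eta\phi=1-h$, and hence equals $fh$.
\end{proof}

\section{The Wiener test}

In this section we prove the results of Subsection~1.2. Until the end of the proof of Theorem~\ref{levy}, $Z$ is an arbitrary L\'evy process in $\RR^d$ with natural filtration $(\mathcal F_t)$. The first lemma is a special case of the maximal correlation inequality of Dembo et al.\ (2001); we include its short proof.

\begin{lemma}\label{corr}
Let $s>0$ and let $n\ge1$ be an integer. For a bounded $\mathcal F_s$-measurable random variable $F$ and a bounded Borel function $G$, we have
\[
\Cov(F,G(Z_{ns}))^2\le n^{-1}\Var(F)\Var(G(Z_{ns})).
\]
\end{lemma}

\begin{proof}
We may assume $\EE G(Z_{ns})=0$. Let $\xi_i=Z_{is}-Z_{(i-1)s}$ and $G_1(x)=\EE G(x+Z_{(n-1)s})$. The variables $G_1(\xi_i)=\EE[G(Z_{ns})|\xi_i]$, $1\le i\le n$, are independent and centred, with a common variance $\sigma^2$. Therefore
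\[
n\sigma^2=\EE\Big[G(Z_{ns})\sum_{i=1}^nG_1(\xi_i)\Big]\le\big(\Var(G(Z_{ns}))\,n\sigma^2\big)^{1/2},
\]
so $\sigma^2\le\Var(G(Z_{ns}))/n$. Since $\EE[G(Z_{ns})|\mathcal F_s]=G_1(\xi_1)$, the result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{BC}
For $j\ge0$ let $Y_j$ be a $[0,1]$-valued random variable that is measurable with respect to $\sigma(Z_t:2^j\le t\le2^{j+1})$, and let $b_j=\EE Y_j$. Then $\sum_jY_j$ is a.s.\ finite if $\sum_jb_j<\infty$, and a.s.\ infinite otherwise.
\end{prop}

\begin{proof}
The first assertion is obvious. Let $i<j$. By the Markov property, $\EE[Y_j|\mathcal F_{2^j}]=G(Z_{2^j})$ for some $G$, and $\Var(G(Z_{2^j}))\le\Var(Y_j)\le b_j$. Lemma~\ref{corr} with $s=2^{i+1}$ and $n=2^{j-i-1}$ gives
\[
2|\Cov(Y_i,Y_j)|\le2\cdot2^{-(j-i-1)/2}\sqrt{b_ib_j}\le2^{-(j-i-1)/2}(b_i+b_j).
\]
With $B_N=\sum_{j\le N}b_j$, it follows that
\[
\Var\Big(\sum_{j\le N}Y_j\Big)\le\Big(1+\frac2{1-2^{-1/2}}\Big)B_N\le8B_N .
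\]
By Chebyshev's inequality, $\PP(\sum_{j\le N}Y_j\le B_N/2)\le32/B_N$. If $B_N\to\infty$, the series therefore diverges almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levy}]
The existence and uniqueness of $\phi_\eta$ are contained in Lemma~\ref{FK}. Write $A_t=A_t(f)$, $Y_j=1\wedge(A_{2^{j+1}}-A_{2^j})$ and $b_j=\EE Y_j$. Since $A_t$ is finite for finite $t$, we have $A(f)<\infty$ if and only if $\sum_jY_j<\infty$. So (i), (ii) and (iii) are equivalent by Proposition~\ref{BC}.

Let $\sigma_1$ and $\sigma_2$ be exponential variables of mean one, independent of each other and of $Z$. Put $J_\eta=[\sigma_1/\eta,(\sigma_1+\sigma_2)/\eta]$. By Lemma~\ref{FK} and the Markov property at time $\sigma_1/\eta$,
\begin{equation}\label{peta}
P(\eta):=\eta U^\eta U^\eta\phi_\eta(0)=\EE\Big[1-\exp\Big\{-\int_{J_\eta}f(Z_t)dt\Big\}\Big].
\end{equation}
Statement (iv) says that $\int_0^1P(\eta)d\eta/\eta<\infty$.

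Suppose that $1\le2^j\eta\le2$. On the event $\{\sigma_1\le1,\sigma_2\ge4\}$ the interval $J_\eta$ contains $[2^j,2^{j+1}]$. Since $1-e^{-z}\ge(1\wedge z)/2$, we get $P(\eta)\ge b_j/C$. Hence (iv) implies (iii).

Conversely, $1-e^{-z}\le1\wedge z$ and the function $1\wedge z$ is subadditive. Thus
\[
P(\eta)\le\PP(\sigma_1<\eta)+\sum_{j\ge0}b_j\,\PP\big(2^{-j-1}\sigma_1\le\eta\le2^{-j}(\sigma_1+\sigma_2)\big).
\]
As $\sigma_1/(\sigma_1+\sigma_2)$ is uniform on $(0,1)$, integration gives
\[
\int_0^1P(\eta)\frac{d\eta}\eta\le1+\sum_{j\ge0}b_j\,\EE\log\frac{2(\sigma_1+\sigma_2)}{\sigma_1}=1+(1+\log2)\sum_{j\ge0}b_j .
\]
Hence (iii) implies (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $f=1_{[1,\infty)}/R$, the equation $\phi+fU^\eta\phi=f$ is (\ref{equil}), with $\phi$ extended by zero. Moreover $U^\eta U^\eta\phi_\eta(0)=\Capa(\eta)$. Let $w(x)=\PP_x(A(f)<\infty)$. Theorem~\ref{levy}, applied to the translates of $f$, shows that $w$ takes only the values $0$ and $1$, and that $w(0)=1$ if and only if (\ref{wiener}) holds.

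If $x>y$, then $\PP_x(T_y<\infty)=e^{-q(x-y)}>0$. By the strong Markov property, $w(y)=1$ implies $w(x)>0$, and $w(y)=0$ implies $w(x)<1$. So $w$ is constant. Finally, for $x>0$, on the event $\{T_0=\infty\}$ the path of $Z$ is $\PP_x$-a.s.\ bounded away from $0$. The levels below $1$ then make a finite contribution to (\ref{tau}). Thus $\{\tau_\infty<\infty\}=\{T_0=\infty,A(f)<\infty\}$ almost surely, and the theorem follows.
\end{proof}

We have shown in particular that
\begin{equation}\label{reduce}
X\mbox{ explodes}\iff\PP(A(f)<\infty)>0\iff\PP_x(A(f)<\infty)=1\mbox{ for all }x\in\RR .
\end{equation}
This will be used without further comment.

\begin{proof}[Proof of Proposition~\ref{variational}]
Since $\int\phi v_\eta dx=U^\eta U^\eta\phi(0)$, the first formula follows from Lemma~\ref{FK}. The choice $\phi=\phi_\eta$ shows that the supremum is at least $\Capa(\eta)$.

For the upper bound we use the second moment method, as Benjamini et al.\ (1995) did for the Martin capacity. Given $Z$ and $J_\eta$, let $\Pi$ be a Poisson point process on $J_\eta$ with intensity $f(Z_t)dt$, and put $S=\sum_{t\in\Pi}R(Z_t)\phi(Z_t)$. For $s\le t$ we have $\PP(s,t\in J_\eta)=\eta se^{-\eta t}$. Also $v_\eta(y)dy=\int_0^\infty te^{-\eta t}\PP(Z_t\in dy)dt$. Hence
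\[
\EE S=\eta\int\phi v_\eta dx,\qquad \EE S^2=\eta\int_1^\infty(R\phi^2+2\phi U^\eta\phi)v_\eta dx\le2\eta\,\mathcal E_\eta(\phi).
\]
By (\ref{peta}), $\PP(\Pi\ne\emptyset)=\eta\Capa(\eta)$. It remains to note that $(\EE S)^2\le\PP(\Pi\ne\emptyset)\EE S^2$.
\end{proof}

\section{Explicit forms of the criterion}

In this section we prove the results of Subsection~1.3 and verify Example~\ref{ex}. Condition~\ref{mono} is in force until the end of the proof of Theorem~\ref{volterra}.

\begin{lemma}\label{voltsol}
Equation {\rm(\ref{volt})} has a unique locally integrable solution $\varphi$. It satisfies $0\le\varphi\le1/R$. For every interval $I\subset[1,\infty)$ of length $\ell$,
\begin{equation}\label{mass}
\int_I\varphi(x)dx\le2\ell\Big/\int_0^\ell g(y)dy .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Gamma\varphi(x)=\int_1^xg(x-y)\varphi(y)dy$. On $L^1[1,N]$ with the weight $\exp\{-2g(0)\int_1^xf\}$, both $\varphi\mapsto f(1-\Gamma\varphi)$ and $\varphi\mapsto f(1-\Gamma\varphi)^+$ are contractions with constant $1/2$. The first gives uniqueness. The second gives a function $\varphi=f(1-\Gamma\varphi)^+$ on $[1,\infty)$, and clearly $0\le\varphi\le f$.

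The function $\Gamma\varphi$ is continuous and vanishes at $1$. Suppose that $\Gamma\varphi(x)>1$, and let $x_0$ be the last point before $x$ where it equals $1$. Then $\varphi=0$ on $(x_0,x)$, and the monotonicity of $g$ gives $\Gamma\varphi(x)\le\Gamma\varphi(x_0)=1$, a contradiction. So $\Gamma\varphi\le1$, and $\varphi$ solves (\ref{volt}). Integrating $\Gamma\varphi\le1$ over $[\inf I,\inf I+2\ell]$ yields (\ref{mass}).
\end{proof}

The next lemma takes the place of a Harnack inequality. It says that $Z$ is unlikely to visit the places where $g$ drops quickly.

\begin{lemma}\label{drop}
Let $\mu\ge0$ be a Borel function with $U\mu\le1$ on $\RR$. For $x>0$ and $K\ge2$, put $D_x=\{t>0:g(x\vee t)>Kg(x+t)\}$. Then
\[
\int_{D_x}u(t)\mu(x+t)dt\le C/K,
\]
where $C$ depends only on $\psi$ and $g$.
\end{lemma}

\begin{proof}
For a compact interval $I$ and $z\in\RR$, the strong Markov property gives
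\begin{equation}\label{maxpr}
U(\mu1_{z+I})(z)=\int_Iu(t)\mu(z+t)dt\le p(I).
\end{equation}
For $0\le s\le y$ and $\delta>0$ it also gives
\[
U([y,y+\delta])\ge p([s,y])\inf_{z\in[s,y]}U([y-z,y-z+\delta]).
\]
Using $u\asymp g$ and letting $\delta\to0$, we obtain $p([s,y])g(y-s)\le Cg(y)$. With $s=x\wedge t$ and $y=x+t$ this becomes
\begin{equation}\label{rare}
p([x\wedge t,x+t])\le C/K,\qquad t\in D_x .
\end{equation}

If $t\in D_x\cap(0,x]$, then by (\ref{maxpr}) and (\ref{rare}) the integral over $[t,x]$ is at most $C/K$. Letting $t$ decrease to $\inf D_x$, we get this bound for the integral over $D_x\cap(0,x]$.

Suppose now that $D_x$ meets $(x,\infty)$. Then $p([x,2x])\le C/K$ by (\ref{rare}). Let $I_i=[ix,(i+1)x]$. The integral over $I_1$ is at most $C/K$ by (\ref{maxpr}). For $i\ge2$, we apply (\ref{maxpr}) with $z=ix$ and $I=I_1$ to find $g(2x)\int_{I_i}\mu(x+t)dt\le C/K$. Therefore
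\[
\int_{I_i}u(t)\mu(x+t)dt\le\frac CK\,\frac{g(ix)}{g(2x)} .
\]
If $I_i$ meets $D_x$, then $g(ix)>2g((i+2)x)$, so $g(ix)\le2[g(ix)-g((i+2)x)]$. By telescoping, the sum of $g(ix)$ over such $i\ge2$ is at most $4g(2x)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volterra}]
(1) Suppose that (\ref{volttest}) holds. The sets
\[
J_n=\{x\ge1:2^{-n-1}g(1)<g(x)\le2^{-n}g(1)\},\qquad n\ge0,
\]
are consecutive bounded intervals covering $[1,\infty)$. Let $\mu_n$ be the solution given by Lemma~\ref{FK} for $\eta=0$ and the function $f1_{J_n}$. It vanishes off $J_n$ and satisfies $R\mu_n\le1$ and $U\mu_n\le1$. Multiplying (\ref{volt}) by $\mu_n$ and integrating, we get
\[
\int\mu_ndx=\int_1^\infty\varphi(y)\Big[R(y)\mu_n(y)+\int_y^\infty g(x-y)\mu_n(x)dx\Big]dy\le C\sum_{i\le n}\int_{J_i}\varphi\,dy .
\]
Indeed, the bracket is at most $1+CU\mu_n(y)$, and it vanishes to the right of $J_n$. By Lemma~\ref{FK},
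\[
\EE[1\wedge A(f1_{J_n})]\le2U\mu_n(0)\le C2^{-n}\int\mu_ndx .
\]
The sum of these terms over $n$ is at most $C\sum_i2^{-i}\int_{J_i}\varphi\,dy\le C\int_1^\infty g\varphi\,dy$. So $X$ explodes by (\ref{series}).

(2) Suppose that $X$ explodes. For $n\ge1$ let $\mu$ be the solution given by Lemma~\ref{FK} for $\eta=0$ and the function $f1_{[n,\infty)}$. Then $U\mu\le1$ on $\RR$, and $R\mu+U\mu=1$ on $[n,\infty)$. Moreover
\[
\varepsilon_n:=\int g\mu\,dx\le CU\mu(0)=C\,\EE\big[1-e^{-A(f1_{[n,\infty)})}\big]\longrightarrow0,\qquad n\to\infty .
\]
For $N>n$ put $S=\int_n^Ng\varphi\,dx$, which is finite. We have
\[
S=\int_n^Ng\varphi R\mu\,dx+\int_n^N\!\!\int_n^\infty g(x)\varphi(x)u(y-x)\mu(y)\,dy\,dx .
\]
The first term is at most $\varepsilon_n$, because $R\varphi\le1$. Fix $K\ge2$. We cover the domain of the double integral by four regions.
\begin{itemize}
\item If $y\le x$, then $g(x)\le g(y)$ and $u(y-x)\le Ce^{-q(x-y)}$. By (\ref{mass}) the integrals of $\varphi$ over unit intervals are bounded, so this region contributes at most $C\varepsilon_n$.
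\item The region where $y>x$ and $g(x)\le Kg(y)$ contributes at most $CK\int g\mu\,\Gamma\varphi\,dy\le CK\varepsilon_n$.
\item The region where $y>x$ and $g(y-x)\le Kg(y)$ contributes at most $CK\varepsilon_nS$.
\item In the remaining region $y-x\in D_x$. By Lemma~\ref{drop} it contributes at most $CS/K$.
\end{itemize}
Hence $S\le CK\varepsilon_n+(CK\varepsilon_n+C/K)S$, with $C$ independent of $K$, $n$ and $N$. Choose first $K$ and then $n$ so large that the coefficient of $S$ on the right is at most $1/2$. Then $S$ is bounded as $N\to\infty$, which proves (\ref{volttest}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{suff}]
(1) Mixtures of log-convex functions are log-convex, so $\bar\pi$ is log-convex by (\ref{kappa}). If the L\'evy measure of a subordinator has a log-convex tail, then its potential measure has a nonincreasing density on $(0,\infty)$; see Hawkes (1977) and Chapter~11 of Schilling et al.\ (2012). Calling this density $u_H$, we have $u(x)=\int_0^\infty e^{-qy}u_H(x+y)dy$ for $x>0$. So $u$ is continuous and nonincreasing there. By Lemma~\ref{pot} it is bounded and positive, and it tends to $0$.

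(2) By (\ref{ueta}) and Lemma~\ref{pot}, $\int_0^\infty e^{-\lambda x}u(x)dx\sim1/|\psi(\lambda)|$ as $\lambda\to0$. In the log-convex case, the Tauberian theorem for monotone densities gives $u(x)\sim1/(\Gamma(\alpha)x|\psi(1/x)|)$; see Section~XIII.5 of Feller (1971).

Now let $1/2<\alpha<1$, and let $F$ be the law of $H$ at an independent exponential time of mean one. Its Laplace transform is $1/(1+\kappa)$, so $U_H=\sum_{n\ge1}F^{*n}$. The law $F$ is non-arithmetic, since the L\'evy measure of $H$ is nonzero and absolutely continuous. By the Tauberian theorem, its tail $\bar F(x)$ is asymptotic to a constant multiple of $|\psi(1/x)|$. For a non-arithmetic law whose tail is regularly varying with index $-\alpha\in(-1,-1/2)$, Theorem~1 in Erickson (1970) states that $x\bar F(x)\sum_nF^{*n}((x,x+1])$ tends to a positive constant. With (\ref{uH}) this gives $u(x)\asymp1/(x|\psi(1/x)|)$ for large $x$. The last function is regularly varying with negative index, hence asymptotic to a continuous decreasing function.
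\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
(1) By Lemma~\ref{pot}, $u*u$ is finite and $u(x-s)\ge e^{-qs}u(x)$ for $s\ge0$. Hence $M\ge\int_0^1e^{-qs}u(s)ds>0$. Let $k=1_{[1,N]}/(R+M)$. Then $k\le f$, and $k$ is bounded uniformly in $N$. Put $\Delta_j=\int_{2^j}^{2^{j+1}}k(Z_t)dt$. By the Cauchy--Schwarz inequality,
\[
\sum_{j\ge0}\EE\Delta_j^2\le\EE\int_0^\infty tk(Z_t)^2dt=\int k^2\,(u*u)\,dx\le\int ku\,dx .
\]
Since $1\wedge z\ge z-z^2/4$, we get
\[
\sum_{j\ge0}\EE[1\wedge\Delta_j]\ge\frac34\int ku\,dx-\sup k .
\]
If $X$ explodes, the left-hand side is bounded in $N$ by Theorem~\ref{levy}\,(iii). Now let $N\to\infty$.

(2) Let $k=1_{[1,\infty)}/(R+V)$. This function is bounded and doubling, and (\ref{doubling}) means that $\int ku\,dx<\infty$.

Suppose that this integral is finite, and let $B_n=[2^n,2^{n+1}]$. If $R(2^n)\ge V(2^n)$, then $f\le Ck$ on $B_n$, so $\EE A(f1_{B_n})\le C\int_{B_n}ku\,dx$. Otherwise $k\ge1/(CV(2^n))$ on $B_n\cup B_{n+1}$, and (\ref{hit}) gives $p(B_n)\le C\int_{B_n\cup B_{n+1}}ku\,dx$. In both cases $\EE[1\wedge A(f1_{B_n})]\le C\int_{B_n\cup B_{n+1}}ku\,dx$. So $X$ explodes by (\ref{series}).

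Suppose that the integral is infinite. Let $k_N=k1_{[1,N]}$ and $S_N=Uk_N(0)$, so that $S_N\to\infty$. For $x\ge1$ we split $Uk_N(x)=\int u(y-x)k_N(y)dy$ into three parts. The part $y\le x$ is at most $C\int_{-\infty}^0u(y)dy$. The part $x<y\le2x$ is at most $U([0,x])/V(x)\le C$. For $y>2x$ we have $k_N(y)\le Ck_N(y-x)$, so that part is at most $CS_N$. Consequently
\[
\EE[A(k_N)^2]=2\int uk_NUk_N\,dx\le CS_N(1+S_N).
\]
By the Paley--Zygmund inequality, $\PP(A(f)\ge S_N/2)\ge1/C$ for large $N$. Thus $\PP(A(f)=\infty)>0$, and $X$ does not explode.

For the last assertion, fix $\varepsilon<1\wedge q$ such that $\psi'<0$ on $(0,\varepsilon]$. By (\ref{ueta}),
\[
\frac{|\psi'(\lambda)|}{\psi(\lambda)^2}=\int_\RR ye^{-\lambda y}u(y)dy,\qquad 0<\lambda\le\varepsilon .
\]
The part $y<1/\varepsilon$ of this integral is bounded in $\lambda$. The hypotheses give $k(y/s)\le Cs^{-\beta}k(y)$ for $0<s\le1\le y$, and $k(y/s)\le Cs^Ck(y)$ for $1\le s\le y$. Hence, for $y\ge1/\varepsilon$,
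\[
\int_0^\varepsilon k(1/\lambda)ye^{-\lambda y}d\lambda=\int_0^{\varepsilon y}k(y/s)e^{-s}ds\asymp k(y).
\]
So $\int ku\,dx$ and $\int_0^\varepsilon k(1/\lambda)|\psi'(\lambda)|\psi(\lambda)^{-2}d\lambda$ are finite together. The finiteness of the latter is (\ref{doublingpsi}).
\end{proof}

\begin{proof}[Proof for Example~\ref{ex}]
We use Theorem~\ref{volterra} with $g(x)=(1+x)^{\alpha-1}$. Since $R$ increases with $\theta$ on $[1,\infty)$, it suffices to consider $\theta\ge\theta_c$ close to $\theta_c$. For large $x$ put
\[
d=x^{1-\gamma},\qquad s=(d^2x^{-\theta})^{1/(2-\alpha)},\qquad \delta=(\theta-\theta_c)\frac{1-\alpha}{2-\alpha}.
\]
Then $s\to\infty$ and $s/d\to0$ as $x\to\infty$, and $x^\gamma s^{1-\alpha}=x^{1-\alpha-\delta}$. The number of zeros of $\sin(y^\gamma)$ in $[x,2x]$ is of order $x^\gamma$, and their spacing is of order $d$. If $\rho(y)$ is the distance from $y$ to the nearest zero, then $R(y)\asymp1+s^{\alpha-2}\rho(y)^2$ on $[x,2x]$.

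We estimate $\int_x^{2x}\varphi\,dy$ by using (\ref{mass}) where $\rho\le s$, and $\varphi\le1/R$ where $\rho>s$. In each case the contribution is at most $Cs^{1-\alpha}$ per zero. Hence $\int_x^{2x}g\varphi\,dy\le Cx^{-\delta}$, and (\ref{volttest}) holds if $\theta>\theta_c$.

Let $\theta=\theta_c$, and let $\chi$ be $s^{-\alpha}$ times the indicator of $\{y\in[x,2x]:\rho(y)\le s\}$. Then $R\chi\le C$ and $\int\chi\,dy\asymp x^{1-\alpha}$. For every $y$,
\[
\int_y^\infty g(z-y)\chi(z)dz\le C+Cs^{1-\alpha}\sum_{1\le j\le Cx^\gamma}(jd)^{\alpha-1}\le C+Cs^{1-\alpha}x^{\gamma+\alpha-1}\le C .
\]
Multiplying (\ref{volt}) by $\chi$ and integrating, we find $x^{1-\alpha}\le C\int_1^{2x}\varphi\,dy$. But (\ref{volttest}) would imply $g(2x)\int_1^{2x}\varphi\,dy\to0$ by dominated convergence. So $X$ does not explode.
\end{proof}

\section{Non-existence of simpler tests}

In this section we prove the two negative results of Subsection~1.4.

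\begin{proof}[Proof of Theorem~\ref{nolinear}]
Suppose that $\nu$ has the stated property. The rate $e^x$ is explosive by (\ref{linear}), so $\nu$ is finite on bounded sets.

(1) We claim that $\limsup_{x\to\infty}\nu([1,x])/V(x)>0$. If not, we can choose $x_n\uparrow\infty$, $n\ge1$, such that $x_1\ge2$, $V(x_n)\ge2^n$ and $\nu([1,x_n+1])\le2^{-n}V(x_n)$. Let $\chi_n$ be a smooth $[0,1]$-valued function equal to $1$ on $(0,x_n]$ and to $0$ beyond $x_n+1$. Put $1/R=\sum_n\chi_n/V(x_n)$. Then $R\ge1$ is smooth and $\int R^{-1}d\nu\le1$.

By Lemma~\ref{pot}\,(2), the variables $\Delta_n=A(1_{[1,x_n]})/V(x_n)$ have means bounded away from zero and bounded second moments. So $\PP(\Delta_n\ge1/C)\ge1/C$ for all $n$, and with positive probability infinitely many of these events occur. Since $A(f)\ge\sum_n\Delta_n$, the process does not explode. This contradiction proves the claim. Fix $\delta>0$ smaller than the upper limit.

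(2) For $L\ge1$ and $i\ge1$, let $I_i=[iL,(i+1)L)$, $I_i'=[(i-1)L,(i+2)L]$ and $p_i=p(I_i')$. By (\ref{hit}) and Lemma~\ref{pot}, we have $p_i\to0$ as $i\to\infty$, and
\[
\sum_{1\le i\le x/L}p_i\le C_0V(x)/V(L),\qquad x\ge L,
\]
where $C_0\ge1$ does not depend on $L$ or $x$.

Given $n\ge1$, choose $L$ so that $\delta V(L)\ge2^{n+1}C_0n$. Choose $i_0>n$ so that $p_i\le2^{-n}$ for $i\ge i_0$, and then $x\ge i_0L$ so that $\nu([i_0L,x])\ge\delta V(x)$. Split the indices $i_0\le i\le x/L$ into consecutive groups such that $\sum p_i\le2^{1-n}$ in each group and $\sum p_i\ge2^{-n}$ in each group but the last. There are at most $2^{n+1}C_0V(x)/V(L)$ groups, so one of them has $\sum\nu(I_i)\ge n$. Let $E_n$ and $E_n'$ be the unions of the $I_i$ and of the $I_i'$ over this group. Then $\nu(E_n)\ge n$, $p(E_n')\le2^{1-n}$ and $E_n'\subset[n,\infty)$.

Take a smooth $R\ge1$ equal to $1$ on $\bigcup_nE_n$ and to $e^x$ off $\bigcup_nE_n'$. Then $\int R^{-1}d\nu=\infty$. On the other hand $f\le e^{-x}1_{[1,\infty)}+\sum_n1_{E_n'}$, so $X$ explodes by (\ref{series}). This is a contradiction.
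\end{proof}

\begin{proof}[Proof of Theorem~\ref{noasymp}]
For $n\ge2$ put $w_n=2^{-\alpha n}/\log n$, $t_n=2^{\alpha n}/n$ and $\ell_n=t_n^{1/\alpha}$. Define
\[
\psi_1(\lambda)=\lambda-\lambda^\alpha,\qquad\psi_2(\lambda)=\psi_1(\lambda)-\sum_{n\ge2}w_n(1-e^{-2^n\lambda}).
\]
The sum is bounded, and it is $o(\lambda^\alpha)$ as $\lambda\to0$. So both functions are mechanisms, and both are asymptotic to $-\lambda^\alpha$. Let $I_n=[2^n,2^n+\ell_n]$ and $I_n'=[2^n-\ell_n,2^n+2\ell_n]$. Fix $n_0$ such that for $n\ge n_0$ the intervals $I_n'$ are disjoint and $t_n\ge2$. Take a smooth $R\ge1$ equal to $1$ on $\bigcup_{n\ge n_0}I_n$ and to $1+x^2$ off $\bigcup_{n\ge n_0}I_n'$.

(1) For $\psi_1$ we have $u(x)\asymp(1+x)^{\alpha-1}$ on $[0,\infty)$ by Proposition~\ref{suff}. By (\ref{hit}),
\[
p(I_n')\le C(\ell_n/2^n)^{1-\alpha}=Cn^{-(1-\alpha)/\alpha}.
\]
This is summable because $\alpha<1/2$. So the process explodes by (\ref{series}).

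(2) For $\psi_2$ we can write $Z_t=S_t-t+\sum_{i\ge2}2^iN_i(t)$, where $S$ is an $\alpha$-stable subordinator and the $N_i$ are Poisson processes of rates $w_i$, all independent. Consider the three independent events
\[
\{N_n(t_n)=N_n(2t_n)=1\},\quad\{S_{t_n}\ge2t_n,\ S_{2t_n}\le\ell_n/2\},\quad\Big\{\sum_{i\ne n}2^iN_i(2t_n)\le\ell_n/2\Big\}.
\]
The first has probability $w_nt_ne^{-2w_nt_n}\asymp1/(n\log n)$. By scaling, the probability of the second tends to $\PP(S_2\le1/2)>0$, since $t_n/\ell_n\to0$. The probability of the third tends to $1$, since the Laplace transform of the sum at $1/\ell_n$ is $\exp\{-2t_n\,o(\ell_n^{-\alpha})\}\to1$.

On the intersection of the three events, $Z_t\in I_n$ for all $t\in[t_n,2t_n]$. Define $j_n$ by $2^{j_n}\le t_n<2^{j_n+1}$, and let $b_j$ be the $j$th term of the series in Theorem~\ref{levy}\,(iii). Then $b_{j_n}+b_{j_n+1}\ge1/(Cn\log n)$ for large $n$. As $t_{n+1}/t_n\to2^\alpha>1$, each integer equals $j_n$ for a bounded number of $n$. Hence $\sum_jb_j=\infty$, and the process does not explode by Theorem~\ref{levy}.
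\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\item Baguley, S., D\"oring, L. and Kyprianou, A.E. (2024a). General path integrals and stable SDEs. \emph{J. Eur. Math. Soc.} \textbf{26}.
\item Baguley, S., D\"oring, L. and Shi, Q. (2024b). The structure of entrance and exit at infinity for time-changed L\'evy processes. arXiv:2410.07664.
\item Benjamini, I., Pemantle, R. and Peres, Y. (1995). Martin capacity for Markov chains. \emph{Ann. Probab.} \textbf{23}, 1332--1346.
\item Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.
\item Dembo, A., Kagan, A. and Shepp, L.A. (2001). Remarks on the maximum correlation coefficient. \emph{Bernoulli} \textbf{7}, 343--350.
\item D\"oring, L. and Kyprianou, A.E. (2016). Perpetual integrals for L\'evy processes. \emph{J. Theoret. Probab.} \textbf{29}, 1192--1198.
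\item Erickson, K.B. (1970). Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} \textbf{151}, 263--291.
\item Erickson, K.B. and Maller, R.A. (2005). Generalised Ornstein--Uhlenbeck processes and the convergence of L\'evy integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, 70--94. Springer.
\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\item Foucart, C., Li, P.-S. and Zhou, X. (2021). Time-changed spectrally positive L\'evy processes started from infinity. \emph{Bernoulli} \textbf{27}, 1291--1318.
\item Garsia, A. and Lamperti, J. (1962). A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} \textbf{37}, 221--234.
\item Grey, D.R. (1974). Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} \textbf{11}, 669--677.
\item Hansen, W. (2014). Liouville property, Wiener's test and unavoidable sets for Hunt processes. arXiv:1409.7532.
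\item Hawkes, J. (1977). Intersections of Markov random sets. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{37}, 243--251.
\item It\^o, K. and McKean, H.P. (1960). Potentials and the random walk. \emph{Illinois J. Math.} \textbf{4}, 119--132.
\item Kawazu, K. and Watanabe, S. (1971). Branching processes with immigration and related limit theorems. \emph{Theory Probab. Appl.} \textbf{16}, 36--54.
\item Kolb, M. and Savov, M. (2020). A characterization of the finiteness of perpetual integrals of L\'evy processes. \emph{Bernoulli} \textbf{26}, 1453--1472.
\item Li, B., Foucart, C. and Zhou, X. (2024). Behaviors near explosion of nonlinear CSBPs with regularly varying mechanisms. arXiv:2404.06145.
\item Li, B. and Zhou, X. (2021). On the explosion of a class of continuous-state nonlinear branching processes. \emph{Electron. J. Probab.} \textbf{26}; arXiv:1910.05914.
\item Li, P.-S. (2019). A continuous-state polynomial branching process. \emph{Stochastic Process. Appl.} \textbf{129}, 2941--2967; arXiv:1609.09593.
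\item Li, P.-S. and Zhou, X. (2018). Integral functionals for spectrally positive L\'evy processes. arXiv:1809.05759.
\item Schilling, R.L., Song, R. and Vondra\v{c}ek, Z. (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter.
\end{list}

\end{document}
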